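\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hahn}{\mathbb{H}}
\newcommand{\Pui}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Kalg}{K^{\mathrm{alg}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hele-Shaw interfaces with surface tension]{Steady Hele-Shaw interfaces with surface tension:\\ the differential classification}
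\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1958, Saffman and Taylor described by an elementary formula the finger that air forms when it pushes a viscous fluid along a Hele-Shaw channel. Their formula neglects surface tension, which is the effect that selects the width of the finger. Fingers with surface tension have since been studied numerically, asymptotically and through existence theorems, but no closed form has been found for any of them.

We prove that the profile of a steady finger with positive surface tension satisfies no polynomial differential equation, and that neither does its complex potential. The result holds for every width and every value of the surface tension, with no assumption of symmetry. We also prove that the circle is the only differentially algebraic steady bubble in an unbounded cell. The proofs follow a pole through the \emph{reflection equation}, which relates the flow to its mirror image across the interface.
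\end{abstract}

\maketitle

\section*{Introduction}

A Hele-Shaw cell consists of two parallel plates with a thin layer of viscous fluid between them. The pressure in the fluid is harmonic, and the motion of an interface between fluid and air is one of the basic models of pattern formation.

When air is pushed into a channel $|y|<1$, the interface settles into a single \emph{finger} that moves at constant speed. Neglecting surface tension, Saffman and Taylor~\cite{ST58} found the profiles
\begin{equation}\label{eq:ST}\tag{$\star$}
x=\frac{1-\lambda}{\pi}\,\log\frac{1+\cos(\pi y/\lambda)}{2},\qquad 0<\lambda<1 .
\end{equation}
Every width $\lambda$ occurs in this family, whereas experiments select one. Surface tension accounts for the selection. This was shown numerically in~\cite{MS81,VB83}, and explained by exponential asymptotics in~\cite{CDHPP86,HL86,Shr86}. Existence theorems for fingers with surface tension were proved in~\cite{Su01,XT03}, and their analytic continuation was studied in~\cite{TX03}.

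The situation is similar for a \emph{bubble} in an unbounded cell. Without surface tension, the steady bubbles found in~\cite{TS59} are ellipses. The circle remains a solution with surface tension, and further branches of solutions are known numerically~\cite{GLM17}.

It is natural to ask whether \eqref{eq:ST} has a counterpart with surface tension, possibly in terms of special functions. There are reasons to hope for one. Water waves driven by surface tension alone are given by explicit formulas~\cite{Cra57}. Moreover, the Hele-Shaw problem is related to the integrable Harry Dym equation, and this led Kadanoff and Vasconcelos to exact solutions with surface tension in other configurations~\cite{Kad90,VK91}. To our knowledge, no formula has been found for a finger in a channel, and no proof has been given that there is none.

\subsection*{Contribution}
We answer this question in the negative. A function is \emph{D-algebraic} if it satisfies a nontrivial polynomial differential equation. This class contains the elementary, hypergeometric, elliptic and Painlev\'e functions. It is closed under algebraic operations, integration, composition and inversion. An analytic curve is called D-algebraic if one of its arcs is the graph of a D-algebraic function.

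\begin{theorem*}[Theorem~\ref{thm:main}, Section~\ref{sec:full}]
Consider a steady Hele-Shaw interface $\Gamma$ with positive surface tension.
\begin{enumerate}
\item If $\Gamma$ is a finger in a channel, then $\Gamma$ is \textbf{not D-algebraic}.
\item If $\Gamma$ is a bubble in the plane, then $\Gamma$ is D-algebraic \textbf{if and only if it is a circle}.
\end{enumerate}
Except for the circle, the complex potential is not D-algebraic, and no arc of $\Gamma$ has a D-algebraic parametrization.
\end{theorem*}

The proof has two stages. We first show that a D-algebraic solution must be algebraic over a suitable field, and then we rule out the algebraic solutions by locating their singularities. A two-stage scheme of this kind is standard for walks in the quadrant, where poles are carried from one side of a functional equation to the other~\cite{DHRS20,Bon26}. The equations there are linear $q$-difference equations. Ours is nonlinear and involves derivatives, and no result of these papers is used.

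Several ingredients are classical. Continuing a free boundary by solving an ordinary differential equation goes back to Lewy~\cite{Lew52}. The poles of order $4/3$ that we follow are well known in Hele-Shaw flow (see~\cite{Tan93}). In Section~\ref{sec:tail} we use an interpolating function in the manner of Leont'ev~\cite{Leo76}, expansions in the manner of Agmon and Nirenberg~\cite{AN63}, and Ilyashenko's argument for quasianalyticity on quadratic domains~\cite{Ily91}.

\subsection*{Organization of the paper}
In Section~\ref{sec:model}, we define fingers and bubbles. We derive the reflection equation, a second order equation for the unit tangent $\tau$ whose coefficients lie in the differential field $K$ generated by the velocity of the fluid.

In Section~\ref{sec:strategy}, we prove by pole propagation that $\tau$ is algebraic over $K$ as soon as $\Gamma$ is D-algebraic. This part is local and applies to both geometries.

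Section~\ref{sec:tail} studies a finger far behind its tip, and embeds $K$ in a field of series with real exponents. Section~\ref{sec:count} uses this embedding, or the expansion at infinity for a bubble, to show that the degree of $\tau$ over $K$ is at most two.

A zero of $\tau$ requires three sheets, so $\tau$ cannot vanish. Section~\ref{sec:classification} deduces the classification from this fact. Section~\ref{sec:comments} lists the cases that we do not treat.

\section{Steady interfaces and the reflection equation}\label{sec:model}

\subsection{Fingers and bubbles}
We write $z=x+iy$ and work in the frame of the interface $\Gamma$, which moves in the $x$-direction with speed $U>0$. The fluid occupies a domain $D$. We orient $\Gamma$ so that $D$ lies on its left, and we denote by $\tau$ the unit tangent, seen as a complex number, and by $k$ the signed curvature.

By Darcy's law the flow has a complex potential, which we write as $-Ut(z)$. The interface is a streamline, and the pressure jump across it is proportional to the curvature. After a choice of additive constant, these two real conditions become the single complex equation
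\begin{equation}\label{eq:bc}
t=x+\sigma k\qquad\text{on }\Gamma .
\end{equation}
The constant $\sigma>0$ is the dimensionless surface tension. Throughout, $\Gamma$ is a regular real analytic curve, and $t$ is holomorphic in $D$ and continuous up to the boundary. By Schwarz reflection, $t$ extends holomorphically across $\Gamma$.

\begin{definition}\label{def:bubble}
A \emph{bubble} is a solution of \eqref{eq:bc} for which $\Gamma$ is a Jordan curve, $D$ is its exterior, and $dt/dz$ is bounded.
\end{definition}

For instance, the circle $|z|=R$ is a bubble, with $t=\frac12(z+R^2/z)-\sigma/R$.

\begin{definition}\label{def:finger}
A \emph{finger} is a solution of \eqref{eq:bc} with the following properties.
\begin{enumerate}
\item $\Gamma$ is a simple curve in the channel $|y|<1$. Its two ends are graphs over a half-line $x<x_0$, with asymptotes $y=y_\pm$, where $-1<y_-<y_+<1$.
\item $D$ is the component of the complement of $\Gamma$ in the channel that contains the points with large $x$.
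\item $\Im t$ is constant on each wall $y=\pm1$, and $dt/dz$ is bounded.
\item $dt/dz\to1$ and $d^2t/dz^2\to0$ as $x\to-\infty$ in $\overline D$.
\end{enumerate}
\end{definition}

The last condition says that the fluid left behind by the finger comes to rest relative to the walls. It implies that $\Im t=\pm h_\pm$ on the wall $y=\pm1$, where $h_\pm=1\mp y_\pm>0$.

\subsection{The reflection equation}
The analytic functions on $\Gamma$ extend holomorphically to a neighbourhood of $\Gamma$. We keep the name $\tau$ for the extension of the tangent, and we denote by $w$ the extension of $\bar z$ (the Schwarz function). Subscripts denote derivatives. We have $w_z=\tau^{-2}$ and $k=-i\tau_z$, so that \eqref{eq:bc} reads
\begin{equation}\label{eq:w}
w=2t-z+2i\sigma\tau_z .
\end{equation}
Set
\[
A=t_z,\qquad B=t_w=\tau^2A .
\]
Differentiating \eqref{eq:w} gives the \emph{reflection equation}
\begin{equation}\label{eq:E}\tag{$E$}
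2i\sigma\,\tau_{zz}=\tau^{-2}+1-2A .
\end{equation}
Its coefficient $A$ is holomorphic in the whole fluid domain. Conjugating along $\Gamma$, we see that $\rho=1/\tau$ satisfies the \emph{mirror equation}
\begin{equation}\label{eq:Em}\tag{$E^*$}
-2i\sigma\,\rho_{ww}=\rho^{-2}+1-2B .
\end{equation}
The difference $\delta=\tau_1-\tau_2$ of two solutions of \eqref{eq:E} satisfies
\begin{equation}\label{eq:diff}
2i\sigma\,\delta_{zz}=-\frac{\tau_1+\tau_2}{\tau_1^2\tau_2^2}\,\delta ,
\end{equation}
and similarly for \eqref{eq:Em}.

The function $t$ is not constant. For a finger this follows from the definition. For a bubble, write $t=cz+c_0+c_1z^{-1}+\cdots$ near infinity. The form $k\,dz=-i\,d\tau$ is exact, so integrating \eqref{eq:bc} along $\Gamma$ gives
\begin{equation}\label{eq:dipole}
c_1=\frac{1}{2\pi}\,(\text{area of the bubble})\neq0 .
\end{equation}

We may therefore use $t$ as a coordinate near a generic point of $\Gamma$. Until the end of Section~\ref{sec:strategy}, a prime denotes $d/dt$. Let $p$ be a square root of $A$ and let $q=\tau p$, so that $q^2=B$. Then $\tau_z=pq'-qp'$, and \eqref{eq:E} is equivalent to the symmetric equation
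\begin{equation}\label{eq:sym}
2i\sigma\,(pq''-qp'')=p^{-2}+q^{-2}-2 .
\end{equation}

We attach a differential field to each side of this equation:
\[
K=\C(A,A',A'',\dots),\qquad K^*=\C(B,B',B'',\dots).
\]
Since $d/dz=A\,d/dt$, the field $K$ is also generated by the $z$-derivatives of $A$. Its elements are meromorphic on $\overline D$. As $t$ is real on $\Gamma$, the involution $f(t)\mapsto\overline{f(\bar t)}$ commutes with $d/dt$. \emph{It exchanges $A$ with $B$, $K$ with $K^*$, and $\tau$ with $1/\tau$.}

\subsection{The D-algebraicity of $\Gamma$, $\tau$ and $t$}

\begin{proposition}\label{prop:equiv}
The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is D-algebraic,
\item[(b)] $\tau$ is a D-algebraic function of $z$,
\item[(c)] $t$ is a D-algebraic function of $z$,
\item[(d)] $K$ has finite transcendence degree over $\C$.
\end{enumerate}
They hold if an arc of $\Gamma$ has a D-algebraic analytic parametrization by a real variable.
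\end{proposition}

\begin{proof}
A function is D-algebraic if and only if it lies in a field of finite transcendence degree over $\C$ that is stable under derivation. Such a field remains stable when the derivation is multiplied by one of its elements.

Thus (c) and (d) are equivalent, and \eqref{eq:E} shows that (b) and (c) are equivalent. If (b) holds, then $z$, $w$, $\tau$ and their $z$-derivatives generate a field of finite transcendence degree. It contains $x$ and $y$ and is stable under $d/dx$, whence (a).

Finally, let $z(v)$ be a D-algebraic parametrization, for instance $z=x+if(x)$ in case (a). Then $w(v)=\overline{z(\bar v)}$ is D-algebraic too. The functions $z$, $w$, $\tau=(z_v/w_v)^{1/2}$ and their $v$-derivatives generate a field of finite transcendence degree which is stable under $d/dz$. This gives (b).
\end{proof}

\section{Classification strategy}\label{sec:strategy}

In this section we reduce the classification to the study of the solutions of \eqref{eq:E} that are algebraic over $K$. We will often use the fact that a derivation extends uniquely to an algebraic extension in characteristic zero. In particular, the conjugates over $K$ of an algebraic solution of \eqref{eq:E} are again solutions. The \emph{order} of a nonzero series is its least exponent.

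\subsection{Local solutions}

\begin{lemma}\label{lem:local}
Let $A$ be a power series in a variable $u$, and let $\tau$ be a nonzero Puiseux series in $u$ that satisfies \eqref{eq:E}.
\begin{enumerate}
\item If $u=z-z_0$, then either $\tau$ is a power series of order $0$, or $\tau$ has order $2/3$.
\item If $d/dz=e(u)\,u\,d/du$ for a power series $e$ with $e(0)\ne0$, then $\tau$ has order~$0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the order of $\tau$. The right-hand side of \eqref{eq:E} has order $-2\gamma$ if $\gamma>0$, and it has no negative exponent if $\gamma\le0$.

In case (1), the left-hand side has order $\gamma-2$ if $\gamma\notin\{0,1\}$, and order greater than $-1$ if $\gamma=1$. This leaves $\gamma=2/3$ and $\gamma=0$. Assume that $\gamma=0$ and that $\tau$ has a least nonintegral exponent $\beta$. Then the exponent $\beta-2$ occurs on the left and not on the right, a contradiction.

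In case (2), the left-hand side has order $\gamma$ whenever $\gamma\neq0$, which is impossible.
\end{proof}

At a zero of $\tau$, the function $w_z=\tau^{-2}$ thus has a branched pole of order $4/3$, although $A$ is regular. We now show that a solution which is transcendental over $K$ can be given such a pole at a generic point of the fluid.

\subsection{Creating a pole}
Let $\Kalg$ be an algebraic closure of $K$. Let $\Pui$ be the field of Puiseux series in a new variable $\eps$ with coefficients in $\Kalg$. We equip $\Pui$ with the derivation $d/d\eps$, so that its field of constants is $\Kalg$. The Taylor map
\[
T\colon\Kalg\longrightarrow\Kalg[[\eps]],\qquad T(f)=\sum_{n\ge0}f^{(n)}\frac{\eps^n}{n!},
\]
is a morphism of differential rings. By \eqref{eq:E}, the ring $K[\tau,\tau^{-1},\tau']$ is stable under $d/dt$.

\begin{lemma}\label{lem:create}
Assume that $\tau$ is transcendental over $K$. Then $T|_K$ extends to a morphism of differential rings $K[\tau,\tau^{-1},\tau']\to\Pui$ that sends $\tau$ to a series of positive order.
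\end{lemma}

\begin{proof}
Assume first that $\tau$ and $\tau'$ are algebraically independent over $K$. We may then send $\tau$ to any nonzero solution of \eqref{eq:E} with $A$ replaced by $T(A)$. So let $p\in\Kalg[[\eps]]$ be a square root of $T(A)$. It suffices to find a solution $q$ of \eqref{eq:sym} of positive order. Write the equation as
\[
2i\sigma\,(pq^2q''-q^3p'')=1+q^2(p^{-2}-2),
\]
and substitute
\[
q=c\,\eps^{2/3}\Bigl(1+\sum_{n\in\{1,\frac43,\frac53,\dots\}}u_n\eps^n\Bigr),\qquad -\tfrac49\,i\sigma\,p(0)\,c^3=1 .
\]
The terms of exponent less than $1$ agree. At exponent $n\geq1$, the unknown $u_n$ has the nonzero coefficient $2i\sigma p(0)c^3(n+1)(n-\frac23)$, and the other terms involve only the $u_m$ with $m<n$. This determines all the $u_n$.

Otherwise, $L=K(\tau,\tau')$ is a function field in one variable over $K$. Choose a place of $L/K$ at which $\tau$ vanishes, and a uniformizer $u\in L$. Then $L$ embeds in $K_1(\!(u)\!)$, where $K_1\subset\Kalg$ is finite over $K$. Define a derivation of $K_1(\!(u)\!)$ by
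\[
\Bigl(\sum b_nu^n\Bigr)'=\sum b_n'u^n+u'\sum nb_nu^{n-1}.
\]
It agrees with $d/dt$ on $K(u)$, hence on $L$.

If $u'$ vanished at the place, this derivation would not lower orders. The left-hand side of \eqref{eq:E} would then vanish at the place, while the right-hand side has a pole. Therefore $u'=u^{1-e}\sum_{n\ge0}c_nu^n$ with $e\ge1$ and $c_0\neq0$. The formal Cauchy problem
\[
\frac{d\eps}{dV}=\frac{V^{e-1}}{\sum_{n\ge0}T(c_n)(\eps)\,V^n},\qquad \eps(0)=0,
\]
has a power series solution $\eps=V^e/(ec_0)+\cdots$. Inverting it gives $V\in\Pui$ of order $1/e$. The map $\sum b_nu^n\mapsto\sum T(b_n)V^n$ is a ring morphism, and it commutes with the derivations by the choice of $V$. It sends $\tau$ to a series of positive order.
\end{proof}

\subsection{Pole propagation}
We now carry the pole to the mirror side of \eqref{eq:sym}. There, the singular expansion determines the regular function $A$, and the position of the pole supplies one more parameter. Since $K$ and $K^*$ have the same transcendence degree, this is one parameter too many.

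\begin{proposition}[Pole propagation]\label{prop:propag}
If $\Gamma$ is D-algebraic, then $\tau$ is algebraic over $K$.
\end{proposition}

\begin{proof}
Let $r$ be the transcendence degree of $K$ over $\C$, which is finite by Proposition~\ref{prop:equiv}. It is also that of $K^*$. Hence $B,B',\dots,B^{(r)}$ satisfy a nontrivial polynomial relation over $\C$.

Assume that $\tau$ is transcendental over $K$, and denote by a hat the morphism of Lemma~\ref{lem:create}. Then $\hat B=\hat\tau^2\hat A$ satisfies the same relation as $B$. Let $p\in\Kalg[[\eps]]$ be a square root of $\hat A$, and let $q=\hat\tau p$. The pair $(p,q)$ satisfies \eqref{eq:sym}, with $p$ of order $0$ and $q$ of positive order. Comparing orders as in Lemma~\ref{lem:local}, we see that $q$ has order $2/3$. Thus $\hat B$ has order $4/3$.

Among the nontrivial relations $R(\hat B,\dots,\hat B^{(m)})=0$ over $\C$, choose one with $m$ minimal, and then of minimal degree. We have $m\le r$, and the derivative of $R$ with respect to its last variable does not vanish at $\hat B$. The linearized equation
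\begin{equation}\label{eq:lin}
\sum_{j=0}^m\frac{\partial R}{\partial X_j}(\hat B,\dots,\hat B^{(m)})\,Y^{(j)}=0
\end{equation}
therefore has order $m$. Its solutions in $\Pui$ form a vector space of dimension at most $r$ over $\Kalg$.

The $\C$-linear derivations $\partial$ of $\Kalg$ form a vector space of dimension $r$ over $\Kalg$. Each of them acts on $\Pui$ coefficient by coefficient and commutes with $d/d\eps$. Hence $\partial\hat B$ is a solution of \eqref{eq:lin}.

We claim that the linear map $\partial\mapsto\partial\hat B$ is injective. If $\partial\hat B=0$, then $\partial q=0$. Applying $\partial$ to \eqref{eq:sym}, we find that $f=\partial p$ satisfies
\[
2i\sigma\,(fq''-qf'')=-2p^{-3}f .
\]
Now $f$ is a power series. Assume that it is nonzero, of order $n\in\mathbb N$. The coefficient of $\eps^{n-4/3}$ on the left is a nonzero multiple of $\frac29+n(n-1)$, which is not zero. The right-hand side has order $n$, a contradiction. So $\partial\hat A=0$. The coefficients of $\hat A=T(A)$ generate $K$, hence $\partial=0$, and the claim is proved.

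We obtain an $r$-dimensional space of solutions of \eqref{eq:lin}, none of which has an exponent below $4/3$. But $d\hat B/d\eps$ is also a solution, and its order is $1/3$. This gives $r+1$ independent solutions, a contradiction.
\end{proof}

It remains to bound the degree of $\tau$ over $K$. To do so, we embed $K$ in an algebraically closed field of series, and we count the solutions of \eqref{eq:E} in that field. For a bubble we can expand at infinity. For a finger, the embedding requires the analysis of the next section.

\section{The tail of a finger}\label{sec:tail}

In this section $\Gamma$ is any finger, not necessarily D-algebraic. We study the \emph{upper tail}, which is the part of $D$ between $\Gamma$ and the wall $y=1$ where $x$ is very negative. We write $h=h_+$.

\subsection{A differential-difference equation}
Since $t_z\to1$, the function $s=t-ih$ is a conformal coordinate on the upper tail. It takes values in the strip $-h\le\Im s\le0$, and $\Re s\to-\infty$ along the tail. Define $F$ by
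\[
z=s+i+F(s).
\]
The function $F$ is real on the real axis, so it extends by reflection to $|\Im s|\le h$. A prime now denotes $d/ds$, and we write $f_\pm(s)=f(s\pm ih)$. Note that $A=1/(1+F')$, so that
\begin{equation}\label{eq:KF}
K=\C(F',F'',\dots).
\end{equation}

For real $s$, the point of $\Gamma$ at which the potential $t$ equals $s$ is $z=s+iy_++F_-(s)$. At this point $w=s-iy_++F_+(s)$. With $p=(1+F_-')^{-1/2}$ and $q=(1+F_+')^{-1/2}$, Equation~\eqref{eq:w} becomes
\begin{equation}\label{eq:tail}
F_++F_-+i\sigma\,\bigl(pq^3F_+''-qp^3F_-''\bigr)=0 .
\end{equation}
We write it as $\cL F=g$, where
\[
\cL f=f_++f_-+i\sigma(f_+''-f_-'')
\]
and where $g$ is a holomorphic function of $(F_\pm',F_\pm'')$ that vanishes to second order at the origin.

For $\Theta\ge h$, let $\mathcal R(x,\Theta)=\{\Re s\le x,\ |\Im s|\le\Theta\}$. Set
\[
M(x,\Theta)=\sup_{\mathcal R(x,\Theta)}\bigl(|F|+|F'|+|F''|\bigr)
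\]
if $F$ continues holomorphically to a neighbourhood of $\mathcal R(x,\Theta)$, and $M(x,\Theta)=\infty$ otherwise.

By Definition~\ref{def:finger}, the functions $F'$ and $F''$ tend to zero along the tail, and so does $\Im F_-$ on the real axis. By \eqref{eq:tail}, so does $\Re F_-$. Hence $M(x,h)\to0$ as $x\to-\infty$.

\begin{lemma}\label{lem:extend}
There are constants $\eta_0>0$ and $C_0>1$ such that $M(x,\Theta)\le\eta_0$ implies $M(x,\Theta+2h)\le C_0M(x,\Theta)$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:tail} holds for $|\Im s|\le\Theta-h$ by analytic continuation. It can be written as $F_+''=\Psi(F_+,F_+',F_-,F_-',F_-'')$, with $\Psi$ holomorphic near $0$ and $\Psi(0)=0$. For $\Theta-h\le\Im s\le\Theta+h$ the function $F_-$ is already known, so this is an ordinary differential equation for $F_+$.

We integrate it upwards along vertical segments of length $2h$. If $\eta_0$ is small, Gronwall's lemma shows that the solution exists on each segment, and that $|F_+|+|F_+'|+|F_+''|\le C_0M(x,\Theta)$ there. This continues $F$ to $\Im s\le\Theta+2h$. The lower half follows by reflection.
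\end{proof}

\subsection{The linear equation}
We have $\cL e^{\mu s}=\Delta(\mu)e^{\mu s}$, where
\[
\Delta(\mu)=(1+i\sigma\mu^2)e^{i\mu h}+(1-i\sigma\mu^2)e^{-i\mu h}=2\cos\mu h-2\sigma\mu^2\sin\mu h .
\]
If $\Re\mu\ge0$ and $\Im\mu>0$, then the first of the two exponential terms has strictly smaller modulus than the second. By conjugation, \emph{the zeros of $\Delta$ in the closed right half-plane are real}.

These zeros are the positive roots $\mu_0<\mu_1<\cdots$ of $\cot\mu h=\sigma\mu^2$, the exponents found in~\cite{MS81}. They satisfy $j\pi<\mu_jh<(j+\frac12)\pi$ and
\[
|\Delta'(\mu_j)|=2\,\frac{h+2\sigma\mu_j+\sigma^2h\mu_j^4}{(1+\sigma^2\mu_j^4)^{1/2}}\ \ge\ c\,(1+\mu_j^2)
\]
for some $c>0$. Moreover,
\begin{equation}\label{eq:lower}
|\Delta(\mu)|\ge c\,|\mu|^2e^{h|\Im\mu|}
\end{equation}
for large $|\mu|$, provided that $|\Im\mu|\ge1$ or $h\Re\mu\in\frac\pi2+\pi\mathbb Z$. We fix $\beta>0$ such that $\Delta$ has no zero in the strip $|\Re\mu|\le\beta$.

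If the line $\Re\mu=\Lambda$ contains no zero of $\Delta$, define for real $r$
\[
G_\Lambda(r)=\frac1{2\pi i}\int_{\Re\mu=\Lambda}\frac{e^{\mu r}}{\Delta(\mu)}\,d\mu=O(e^{\Lambda r}).
\]
Since $G_0=G_\beta=G_{-\beta}$, the function $G_0$ is integrable. For $\Lambda>0$, the residue theorem gives
\begin{equation}\label{eq:shift}
G_0(r)=G_\Lambda(r)-\sum_{\mu_j<\Lambda}\frac{e^{\mu_jr}}{\Delta'(\mu_j)} .
\end{equation}
Finally, for a holomorphic function $f$, set
\[
\omega_f(\mu,s)=\sum_\pm\Bigl[(1\pm i\sigma\mu^2)\int_0^{\pm ih}e^{\mu(\pm ih-u)}f(s+u)\,du\ \pm\ i\sigma\bigl(f_\pm'(s)+\mu f_\pm(s)\bigr)\Bigr].
\]
A direct differentiation shows that
\begin{equation}\label{eq:omega}
\frac{d}{ds}\bigl(e^{-\mu s}\omega_f(\mu,s)\bigr)=e^{-\mu s}\bigl(\cL f(s)-\Delta(\mu)f(s)\bigr).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $f$ be holomorphic near the half-strip $\{s_0+r+i\theta: r\le0,\ |\theta|\le h\}$, and assume that $f$, $f'$ and $f''$ are bounded on it. Then for $r<0$,
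\[
f(s_0+r)=\int_{-\infty}^0G_0(r-r_1)\,\cL f(s_0+r_1)\,dr_1+\sum_{j\ge0}\frac{\omega_f(\mu_j,s_0)}{\Delta'(\mu_j)}\,e^{\mu_jr}.
\]
\end{lemma}

\begin{proof}
For $\Re\mu=-\beta$, write $\widetilde f(\mu)=\int_{-\infty}^0e^{-\mu r}f(s_0+r)\,dr$. Integrating \eqref{eq:omega} gives
\[
\widetilde f(\mu)=\frac{\widetilde{\cL f}(\mu)}{\Delta(\mu)}-\frac{\omega_f(\mu,s_0)}{\Delta(\mu)} .
\]
We invert the transform, taking a principal value on the line $\Re\mu=-\beta$. By Fubini's theorem, the first term gives the convolution with $G_0$.

By \eqref{eq:lower}, the quotient $\omega_f/\Delta$ is $O(1/|\Im\mu|)$ for large $|\Im\mu|$. It is also uniformly bounded on the lines $h\Re\mu=(j+\frac12)\pi$ for large $j$. As $r<0$, we may close the contour on the right. The residues at the $\mu_j$ give the series.
\end{proof}

\subsection{Continuation to a quadratic domain}
Lemma~\ref{lem:extend} allows $F$ to grow exponentially in the vertical direction. Because the $\mu_j$ are real, the linear part of $F$ does not grow at all. This yields the following estimate.

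\begin{lemma}\label{lem:improve}
There are constants $\eta_1,C_1>0$ such that, if $\Theta\ge h$, $\ell\ge2$ and $M(x,\Theta)\le\eta_1$, then
\[
M(x-\ell,\Theta)\le C_1\bigl(e^{-\mu_0\ell}M(x,h)+\Theta\,M(x,\Theta)^2\bigr).
\]
\end{lemma}

\begin{proof}
Write $M=M(x,\Theta)$. The constants $C$ below do not depend on $x$, $\Theta$ or $\ell$. By Lemma~\ref{lem:extend}, we have $|g|\le CM^2$ on $\mathcal R(x,\Theta+h)$.

Let $|\theta|\le\Theta+h$. We integrate \eqref{eq:omega} with $\mu=\mu_j$ from $x$ to $x+i\theta$. The modulus of $e^{-\mu_js}$ is constant on this segment, so
\[
|\omega_F(\mu_j,x+i\theta)|\le|\omega_F(\mu_j,x)|+C\Theta M^2\le C(1+\mu_j^2)M(x,h)+C\Theta M^2 .
\]
For $r\le-1$ we have $\sum_j(1+\mu_j^2)e^{\mu_jr}/|\Delta'(\mu_j)|\le Ce^{\mu_0r}$. Lemma~\ref{lem:linear} with $s_0=x+i\theta$ therefore gives
\[
|F|\le C\bigl(e^{-\mu_0\ell}M(x,h)+\Theta M^2\bigr)\qquad\text{on }\mathcal R(x-\ell+1,\Theta+h).
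\]
Cauchy's estimates conclude the proof.
\end{proof}

\begin{proposition}\label{prop:quadratic}
There is $\alpha>0$ such that $M(x,h)\le e^{4\alpha x}$ for all sufficiently negative $x$. Moreover, $F$ and each of its derivatives are holomorphic and bounded on a domain
\[
\mathcal Q=\bigl\{\Re s<-C(1+|\Im s|)^{1/2}\bigr\}.
\]
\end{proposition}

\begin{proof}
Take $\Theta=h$ and a large $\ell$ in Lemma~\ref{lem:improve}. Since $M(x,h)\to0$, we get $M(x-\ell,h)\le\frac12M(x,h)$ for all sufficiently negative $x$. This proves the first assertion.

Let $x_0$ be very negative, and define
\[
x_n=x_0-2n,\qquad m_n=\Bigl\lfloor\frac{\alpha|x_n|}{\log C_0}\Bigr\rfloor,\qquad\Theta_0=h,\qquad\Theta_{n+1}=\Theta_n+2hm_n .
\]
Then $c\,n^2\le\Theta_n\le C'x_n^2$, with positive constants that do not depend on $x_0$. We show by induction that $M(x_n,\Theta_n)\le e^{2\alpha x_n}$.

This holds for $n=0$. If it holds for $n$, then Lemma~\ref{lem:improve} with $\ell=2$ gives
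\[
M(x_{n+1},\Theta_n)\le C_1(1+\Theta_n)e^{4\alpha x_n}.
\]
If $|x_0|$ is large enough, then for every $n$
\[
C_0^{m_n}C_1(1+\Theta_n)e^{4\alpha x_n}\le C_1(1+C'x_n^2)e^{3\alpha x_n}\le e^{2\alpha x_{n+1}}\le\min(\eta_0,\eta_1).
\]
We may thus apply Lemma~\ref{lem:extend} $m_n$ times, which completes the induction.

Since $\Theta_n\geq c\,n^2$, the union of the sets $\mathcal R(x_n,\Theta_n)$ contains a domain of the form $\mathcal Q$. After enlarging $C$, it contains the unit disc around every point of $\mathcal Q$. Cauchy's estimates then bound all the derivatives.
\end{proof}

\subsection{Expansion in real exponentials}
By an \emph{exponential polynomial} we mean a finite sum $\sum P_\gamma(s)e^{\gamma s}$, with $P_\gamma\in\C[s]$ and real exponents $\gamma>0$. In this subsection, estimates hold as $\Re s\to-\infty$, uniformly for bounded $\Im s$. By Cauchy's estimates, they may be differentiated.

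\begin{lemma}\label{lem:expand}
For every $\Lambda$, there is an exponential polynomial $P$ such that $F=P+O(e^{\Lambda\Re s})$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:quadratic} and Lemma~\ref{lem:extend}, this holds for $\Lambda=4\alpha$ with $P=0$. Assume that it holds for some $\Lambda\ge4\alpha$. Since $g$ vanishes to second order, Taylor's formula gives $g=Q+O(e^{(\Lambda+4\alpha)\Re s})$ for an exponential polynomial $Q$.

On $\C[s]e^{\gamma s}$, the operator $\cL$ acts as a nonzero power series in $d/ds-\gamma$, so it is surjective. Hence $Q=\cL P_1$ for an exponential polynomial $P_1$. The function $f=F-P_1$ satisfies $\cL f=O(e^{(\Lambda+4\alpha)\Re s})$.

Choose $\Lambda_1\in(\Lambda+\alpha,\Lambda+4\alpha)$ distinct from the $\mu_j$, and insert \eqref{eq:shift} in Lemma~\ref{lem:linear}. The convolution with $G_{\Lambda_1}$ and the terms with $\mu_j>\Lambda_1$ contribute $O(e^{\Lambda_1r})$. By \eqref{eq:omega}, the other terms combine to give
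\[
f(s)=\sum_{\mu_j<\Lambda_1}c_je^{\mu_js}+O(e^{\Lambda_1\Re s}),\qquad
c_j=\lim_{\Re s\to-\infty}\frac{e^{-\mu_js}\omega_f(\mu_j,s)}{\Delta'(\mu_j)} .
\]
The limits $c_j$ do not depend on $\Im s$, again by \eqref{eq:omega}. The statement thus holds for $\Lambda_1>\Lambda+\alpha$, and we conclude by induction.
\end{proof}

Let $\Bbbk$ be the algebraic closure of $\C(s)$. Let $\Hahn$ be the field of formal series $\sum c_\gamma e^{\gamma s}$, with coefficients in $\Bbbk$ and with a well-ordered set of real exponents. It is algebraically closed~\cite{Mac39}. We equip it with the termwise derivation $(ce^{\gamma s})'=(c'+\gamma c)e^{\gamma s}$.

\begin{corollary}\label{cor:embed}
The differential field $K$ embeds in $\Hahn$, in such a way that $A-1$ has only positive exponents.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:expand}, asymptotic expansion defines a morphism of differential rings $\C[F',F'',\dots]\to\Hahn$. In view of \eqref{eq:KF}, it suffices to show that this morphism is injective. An element $f$ of its kernel decays faster than every exponential on the negative real axis. It is bounded on $\mathcal Q$ by Proposition~\ref{prop:quadratic}.

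For $\Re u\ge0$, let $\varphi(u)=-u-b(1+u)^{1/2}$ with $b>0$. We have
\[
\Re\varphi(u)\le-\frac{b}{\sqrt2}|1+u|^{1/2},\qquad 1+|\Im\varphi(u)|\le(2+b)|1+u| .
\]
Hence $\varphi$ takes its values in $\mathcal Q$ if $b$ is large.

For every $\Lambda>0$, the function $e^{\Lambda u}f(\varphi(u))$ has exponential type, and it is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle, it is bounded in each of the two quadrants. Being bounded in the half-plane, it is then bounded by its supremum on the imaginary axis, which does not depend on $\Lambda$. Letting $\Lambda\to\infty$ gives $f=0$.
\end{proof}

\section{Counting the algebraic solutions}\label{sec:count}

\subsection{Fingers}

\begin{proposition}\label{prop:countfinger}
For a finger, Equation~\eqref{eq:E} has at most two solutions in any algebraic extension of $K$.
\end{proposition}

\begin{proof}
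By Corollary~\ref{cor:embed}, such an extension embeds in $\Hahn$ as a differential field. So it suffices to count the solutions in $\Hahn$.

Recall that $d/dz=A\,d/ds$. If a series has leading term $ce^{\gamma s}$, then its second $z$-derivative has no exponent below $\gamma$, and its coefficient of $e^{\gamma s}$ is $c''+2\gamma c'+\gamma^2c$. Since $c$ is an algebraic function,
\begin{equation}\label{eq:lead}
c''+2\gamma c'+\gamma^2c=\bigl(\gamma^2+O(1/s)\bigr)\,c\qquad\text{as }s\to\infty .
\end{equation}

Let $ce^{\gamma s}$ be the leading term of a solution. If $\gamma\ne0$, the left-hand side of \eqref{eq:E} has order $\gamma$. The right-hand side has order $-2\gamma$ if $\gamma>0$, and order $0$ if $\gamma<0$. Hence $\gamma=0$, and
\[
2i\sigma c''=c^{-2}-1 .
\]
Assume that $c$ is not constant. Then $i\sigma c'^2=E-c-c^{-1}$ for some $E\in\C$. With $Y=cc'$, this reads
\[
i\sigma Y^2=-c\,(c^2-Ec+1),\qquad ds=\frac{c\,dc}{Y}.
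\]
As $s$ is algebraic over $\C(c,Y)$, taking a trace shows that the form $c\,dc/Y$ is exact on this cubic curve. If $E=\pm2$, the form has simple poles above $c=\pm1$, which is impossible. Otherwise the curve has genus one, and the form has a single pole, of order two. Its primitive would have a single simple pole, which is also impossible. Therefore $c$ is constant, and $c=\pm1$.

Finally, assume that two distinct solutions have the same leading term $\pm1$, and let $\gamma$ be the order of their difference. By \eqref{eq:diff} and \eqref{eq:lead} we get $i\sigma\gamma^2=\mp1$. This is impossible because $\gamma$ is real.
\end{proof}

\subsection{Bubbles}
For a bubble, the obstruction is the residue \eqref{eq:dipole}. In one case it has to be carried over to the mirror equation.

\begin{proposition}\label{prop:countbubble}
For a bubble, if $\tau$ is algebraic over $K$, then its degree $N$ is at most two.
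\end{proposition}

\begin{proof}
The field $K$ embeds in the field $\Pui_\infty$ of complex Puiseux series in $1/z$. The $N$ conjugates of $\tau$ in $\Pui_\infty$ are solutions of \eqref{eq:E}. Denote any one of them again by $\tau$, and define $w\in\Pui_\infty$ by \eqref{eq:w}, so that $w_z=\tau^{-2}$.

A derivative has no term in $z^{-1}$, so the coefficient of $z^{-1}$ in $w$ is $2c_1\ne0$. Hence $\tau^{-2}$ has a nonzero term in $z^{-2}$, and
\begin{equation}\label{eq:linear}
\tau=O(z).
\end{equation}
Recall that $t=cz+c_0+c_1z^{-1}+\cdots$. We distinguish two cases.

\smallskip
\emph{Case $c\ne\frac12$.} By \eqref{eq:linear} we have $\tau_{zz}=O(1/z)$, so $\tau^{-2}$ tends to $2c-1\neq0$. This leaves two possible leading terms, both constant. By \eqref{eq:diff}, two solutions with the same leading term coincide, since $\delta_{zz}=O(\delta/z^2)$. Thus $N\le2$.

\smallskip
\emph{Case $c=\frac12$.} Fix one conjugate. By \eqref{eq:w} and \eqref{eq:linear}, the nonconstant series $w$ has a finite limit $w_0$. Hence $\Pui_\infty$ is also the field of Puiseux series in $u=w-w_0$.

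The chosen conjugate gives an embedding of $K(\tau)$, and so of its subfield $K^*$, in $\Pui_\infty$. By symmetry, $1/\tau$ has degree $N$ over $K^*$. Therefore \eqref{eq:Em} has at least $N$ solutions in $\Pui_\infty$.

Modulo exact forms, \eqref{eq:w} gives
\[
t\,dw\equiv-w\,dt\equiv-t\,dz+2i\sigma\,\tau\,t_{zz}\,dz\equiv-c_1\frac{dz}{z},
\]
because $\tau t_{zz}=O(z^{-2})$. So $t\,dw$ is not exact, which means that $t$ has a nonzero term in $u^{-1}$. In particular, $B=t_w$ has order at most $-2$ in $u$.

Let $\rho$ be any solution of \eqref{eq:Em} in $\Pui_\infty$. Then $\rho^{-2}$ is the $w$-derivative of $2t-w-2i\sigma\rho_w$, a series with a nonzero term in $u^{-1}$. Hence $\rho$ has order at least $1$, and $\rho_{ww}$ has no exponent below $-1$. By \eqref{eq:Em}, the series $\rho^{-2}$ and $2B$ have the same leading term. This leaves two possible leading terms for $\rho$.

If $\rho_1$ and $\rho_2$ have the same leading term, then $(\rho_1+\rho_2)/(\rho_1\rho_2)^2$ has order at most $-3$. Two derivatives lower the order by at most $2$, so the analogue of \eqref{eq:diff} forces $\rho_1=\rho_2$. Thus $N\le2$.
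\end{proof}

\section{Classification}\label{sec:classification}

\subsection{Bubbles}

\begin{proposition}\label{prop:bubble}
A D-algebraic bubble is a circle.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:propag} and~\ref{prop:countbubble}, the function $\tau$ satisfies a polynomial equation of degree at most two, with coefficients meromorphic on $\overline D\cup\{\infty\}$. None of its branches can have order $2/3$ at a point. By Lemma~\ref{lem:local}, all of them are holomorphic and nonzero on $\overline D$.

The function $\tau$ is single-valued along $\Gamma$, which generates the fundamental group of $\overline D$. It therefore extends to a holomorphic function without zeros on $\overline D$, meromorphic at infinity. The tangent of a Jordan curve turns once, so $\tau$ has a simple pole at infinity.

By \eqref{eq:w}, the function $w$ is holomorphic on $\overline D$. Since $w_z=\tau^{-2}=O(z^{-2})$, we have $w=w_0+O(1/z)$. The function $(z-\overline{w_0})(w-w_0)$ is thus holomorphic and bounded in $D$. On $\Gamma$ it takes the real values $|z-\overline{w_0}|^2$. Hence it is constant, and $\Gamma$ is a circle.
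\end{proof}

\subsection{Fingers}
Let $\Gamma$ be a finger. Let $z=Z(v)$ be the conformal map from the strip $0<\Im v<\pi/2$ onto $D$ that sends $v=-\infty$ to the upper tail, $v=+\infty$ to the lower tail, and $v_0=i\pi/2$ to $x=+\infty$. It maps the real line onto $\Gamma$.

The bounded harmonic function $\Im t$ is determined by its boundary values $0$, $h_+$ and $-h_-$. This gives
\[
t_v=\vartheta(v):=\frac2\pi\,\frac{h_+-h_-e^{2v}}{1+e^{2v}} .
\]
The derivative $Z_v$ is real on the line $\Im v=\pi/2$, so it extends by reflection to the closed strip $S=\{0\le\Im v\le\pi\}$. It is holomorphic and nonzero there, except at $v_0$. At $v_0$ it has a simple pole, because $e^{-\pi z/2}$ is a local coordinate. Hence $A=\vartheta/Z_v$ is holomorphic on $S$, and the elements of $K$ are meromorphic on $S$.

The reflection $f(v)\mapsto\overline{f(\bar v+i\pi)}$ fixes $Z_v$ and $A$, so it preserves $K$. It provides a second solution of \eqref{eq:E}, defined near the top line $\Im v=\pi$ by
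\[
\tau^*(v)=-\overline{\tau(\bar v+i\pi)} .
\]
For real $v$, and hence near the real line, we have
\begin{equation}\label{eq:step}
Z_v(v+i\pi)=\frac{Z_v(v)}{\tau(v)^2},\qquad\tau^*(v+i\pi)=-\frac1{\tau(v)},\qquad B(v)=A(v+i\pi).
\end{equation}

\begin{lemma}\label{lem:entire}
If the finger is D-algebraic, then $A(v)=(h_+-h_-e^{2v})\,e^{\psi(v)}$ for an entire function $\psi$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:propag}, the function $\tau$ is algebraic over $K$, and then so is $\tau^*$. By Proposition~\ref{prop:countfinger}, their degrees are at most two. Lemma~\ref{lem:local}(1) shows that they continue holomorphically along every path in $S\setminus\{v_0\}$.

Let $\tau_\ell$ and $\tau_r$ be the continuations of $\tau$ to the top line along paths that pass to the left and to the right of $v_0$. The left end of $S$ corresponds to the half-strip $|\Im s|\le h_+$ of Section~\ref{sec:tail}. The continuation of $\tau$ there is
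\[
\Bigl(\frac{1+F'(s)}{1+F'(s+2ih_+)}\Bigr)^{1/2},
\]
which tends to $1$ by Lemma~\ref{lem:extend}. At the left end of the top line we thus have $\tau_\ell\to1$, whereas $\tau^*\to-1$. So $\tau_\ell\ne\tau^*$. The same argument in the lower tail gives $\tau_r\neq\tau^*$.

There are at most two algebraic solutions, hence $\tau_\ell=\tau_r$. It follows that $\tau$ is meromorphic on $S$, and by reflection so is $\tau^*$. These are the only algebraic solutions, so the set $\{\tau,\tau^*\}$ is stable under conjugation over $K$. Therefore
\begin{equation}\label{eq:trace}
\tau+\tau^*\in K .
\end{equation}

We now show that the following holds on each strip $-n\pi\le\Im v\le(n+1)\pi$: the functions $\tau$ and $\tau^*$ are meromorphic, and $1/Z_v$ is holomorphic, with simple zeros at the poles of $\vartheta$ and no other zeros. We have just proved it for $n=0$.

Assume that it holds for $n$. Then $A$ is holomorphic on the strip, and Lemma~\ref{lem:local} shows that $\tau$ and $\tau^*$ have no zeros or poles there. The first two relations in \eqref{eq:step} extend $Z_v$ and $\tau^*$ upwards by $\pi$. Read backwards, they extend $Z_v$ and $\tau$ downwards by $\pi$. As $\vartheta$ has period $i\pi$, the function $1/Z_v$ keeps the required form. The elements of $K$ then extend meromorphically, and \eqref{eq:trace} extends the remaining solution on each side. This completes the induction.

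Thus $A=\vartheta/Z_v$ is entire, with the same zeros as $\vartheta$.
\end{proof}

The last step is a variant of Borel's theorem on sums of entire functions without zeros. We use the Nevanlinna characteristic $T(r,f)$ and the lemma on the logarithmic derivative~\cite[Chapter~2]{Hay64}. This lemma states that the proximity function of $f_v/f$ is $O(\log T(r,f)+\log r)$ outside a set of radii of finite measure.

\begin{proposition}\label{prop:finger}
No finger is D-algebraic.
\end{proposition}

\begin{proof}
Assume the contrary. By Lemma~\ref{lem:entire} and \eqref{eq:step}, the functions $A$ and $B$ are entire, with $O(r)$ zeros in the disc $|v|\le r$. Let $T(r)=T(r,A)+T(r,B)$. Let $\cF$ be the field of meromorphic functions $f$ on $\C$ such that
\[
T(r,f)=O(r)+o(T(r))
\]
outside a set of finite measure. This field is stable under $d/dv$ and contains $\vartheta$, so it is stable under $d/dt$. It contains a meromorphic function as soon as it contains a positive power of that function. By the lemma on the logarithmic derivative, it contains $A_v/A$ and $B_v/B$.

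Set $X=1/A$, $Y=1/B$ and $H=X+Y-2$. By \eqref{eq:bc} we have $H=-2\sigma k_t$ on $\Gamma$. A finger does not have constant curvature, so $H\neq0$. Squaring \eqref{eq:sym} gives
\begin{equation}\label{eq:unit}
XYH^2=-4\sigma^2\Bigl(\frac{q_{tt}}{q}-\frac{p_{tt}}{p}\Bigr)^2\in\cF .
\end{equation}
Hence the four functions $1$, $X$, $Y$, $H$ have their logarithmic derivatives in $\cF$.

Call two such functions equivalent if their ratio is in $\cF$. Pairwise inequivalent ones are linearly independent over $\cF$. Indeed, take a shortest relation, divide it by one of its terms and differentiate. The result is a shorter relation, so it is trivial, and the ratios of the terms are constant.

In the relation $X+Y-2-H=0$, each of the four functions is therefore equivalent to another one. If $X\notin\cF$, the classes must be $\{1,Y\},\{X,H\}$ or $\{1,H\},\{X,Y\}$. By \eqref{eq:unit}, this gives $X^3\in\cF$ or $X^2\in\cF$, a contradiction. So $X\in\cF$, and likewise $Y\in\cF$.

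It follows that $T(r)=O(r)$ outside a set of finite measure, and hence for all large $r$ by monotonicity. The function $e^\psi$ of Lemma~\ref{lem:entire} has order at most one, so $\psi$ is affine. But $A\to1$ at both ends of the real line. The limit at $-\infty$ forces $\psi$ to be constant, and then $A$ is unbounded at $+\infty$. This is a contradiction.
\end{proof}

\subsection{Full classification}\label{sec:full}

\begin{theorem}\label{thm:main}
Let $\sigma>0$, and let $\Gamma$ be a finger or a bubble in the sense of Definitions~\ref{def:finger} and~\ref{def:bubble}.
\begin{enumerate}
\item If $\Gamma$ is a finger, then $\Gamma$ is \textbf{not D-algebraic}.
\item If $\Gamma$ is a bubble, then $\Gamma$ is D-algebraic \textbf{if and only if it is a circle}.
\end{enumerate}
Unless $\Gamma$ is a circle, the potential $t(z)$ is not D-algebraic, and no arc of $\Gamma$ has a D-algebraic analytic parametrization. In particular, the conformal map $Z$ of a finger is not D-algebraic.
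\end{theorem}

\begin{proof}
Point (1) is Proposition~\ref{prop:finger}. Point (2) follows from Proposition~\ref{prop:bubble}, since a circle is algebraic. The last assertions follow from Proposition~\ref{prop:equiv}.
\end{proof}

\section{Conclusion and comments}\label{sec:comments}

The profiles \eqref{eq:ST} are elementary, and Theorem~\ref{thm:main} shows that any positive surface tension takes the finger out of the D-algebraic class. The reason is visible in \eqref{eq:E}. For $\sigma=0$ the equation gives $\tau=(2A-1)^{-1/2}$, whose singularities need only two sheets. For $\sigma>0$ there is still room for only two algebraic sheets, but a singularity in the fluid needs three.

\subsection{Bubbles in a channel}
Proposition~\ref{prop:propag} applies to every solution of \eqref{eq:bc} with nonconstant potential, in particular to a bubble in a channel. The counting of Section~\ref{sec:count} does not carry over in general. At the ends of the channel, \eqref{eq:diff} can have real exponents commensurable with those of $A$, and two solutions may then share their leading term. We leave this case open.

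\subsection{Other boundary conditions}
We have only treated steady interfaces with constant isotropic surface tension. Anisotropy changes the local exponents of Lemma~\ref{lem:local}. For an unsteady interface, \eqref{eq:E} is replaced by a partial differential equation. It would be interesting to know whether either setting admits D-algebraic fingers.

\end{document}
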